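\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newcommand{\Co}{\mathbb C}
\newcommand{\Ho}{\mathcal O}
\newcommand{\db}{\overline\partial}
\newcommand{\ov}{\overline}
\title{Holomorphic Functions on Coverings of Strongly Pseudoconvex Manifolds and Three Problems of Gromov, Henkin and Shubin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Brudnyi proved that on a covering of a relatively compact domain in a Stein manifold every Lipschitz function is within bounded distance of a holomorphic one. We determine exactly which coverings of strongly pseudoconvex manifolds have this property. We also settle three problems of Gromov, Henkin and Shubin: finitely many holomorphic $L^2$ functions separate the boundary points, continuous $L^2$ $CR$-functions extend, but an $L^2$ holomorphic function without zeros on the boundary need not exist. On coverings of Stein manifolds we prove the Hartogs theorem without growth conditions, and with uniform $L^p$ estimates for all $1\le p\le\infty$.
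\end{abstract}

\section{Introduction.}

Let $N$ be a connected, relatively compact, strongly pseudoconvex domain with nonempty smooth boundary in a Hermitian manifold of complex dimension $n$. The union $E$ of its compact irreducible analytic subsets of positive dimension is a compact analytic set, the {\em exceptional set}. It is empty exactly when $N$ is Stein. We fix a domain $M$ with
\begin{equation}\label{e1}
E\subset M\subset\subset N .
\end{equation}
This covers two situations. A strongly pseudoconvex manifold $M$ satisfies (\ref{e1}) with $N$ obtained by adding a thin collar; whenever $M$ is called strongly pseudoconvex, $N$ is chosen in this way. A relatively compact domain $M$ in a Stein manifold satisfies (\ref{e1}) with $E=\emptyset$.

Let $r:N'\to N$ be a connected unbranched covering, not necessarily regular. For $X\subset N$ we write $X'=r^{-1}(X)$. Distances, volumes and norms of forms on $N'$ refer to the lifted metric. The path metric is denoted by $d$, we put $d_x=d(x,\cdot)$, and $o\in M'$ is a base point. For an open set $D\subset N'$ let $H^p(D)=\Ho(D)\cap L^p(D)$. If $D$ has a $C^1$ boundary $bD$, a function $f\in C(bD)$ is {\em CR} when $\int_{bD}f\,\db\alpha=0$ for all test forms $\alpha$ of type $(n,n-2)$.

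For a regular covering of a strongly pseudoconvex $M$, Gromov, Henkin and Shubin [GHS] showed that $H^2(M')$ has infinite von Neumann dimension. In Section 4 of their paper they asked the following questions.

\medskip
{\bf 1.} Can the points of $bM'$ be separated by finitely many elements of $H^2(M')\cap C(\ov{M'})$?

{\bf 2.} If $n=2$, must some element of $H^2(M')\cap C(\ov{M'})$ be free of zeros on $bM'$?

{\bf 3.} If $n\ge2$, is each $CR$-function in $L^2(bM')\cap C(bM')$ the boundary value of an element of $H^2(M')\cap C(\ov{M'})$?

\medskip
Brudnyi [Br1] studied these problems in the Stein case. His starting point is the following result, [Br1, Theorem 2.1].

\medskip
\noindent{\bf Theorem A.} {\em If $E=\emptyset$, then for each uniformly continuous $\phi:N'\to\mathbb R$ there is $f\in\Ho(M')\cap C(\ov{M'})$ with $f-\phi$ and $df$ bounded.}

\medskip
With its help he answered Problem 2 affirmatively for $E=\emptyset$. Also for $E=\emptyset$, he answered Problem 1 for a class of virtually linear deck groups, and Problem 3 for functions whose $l^2$ norms on the fibres of $r$ are bounded. He proved a Hartogs theorem for functions of at most double exponential growth and asked about faster growth. In [Br2] this was extended to general domains $D\subset N'$ and locally Lipschitz $CR$-functions, under similar growth conditions. That paper ends by asking what further assumptions on $f$ and $bD$ make weighted $L^p$ boundary data extend to weighted $L^p$ functions. Hartogs theorems for algebras of fibrewise bounded functions appear in [BK].

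For $E\ne\emptyset$, peak point and interpolation theorems were proved in [Br3], [Br5]. In [Br4] Problem 3 was solved for functions that are Lipschitz as sections of the Hilbert bundle with fibre $l^2$, and it was asked whether the Lipschitz and growth conditions are needed. To our knowledge these are the strongest earlier results.

Below we give the necessary and sufficient condition for the conclusion of Theorem A. We show that the answers to Problems 1, 2 and 3 are yes, no and yes, and we answer the questions just quoted from [Br1], [Br2] and [Br4].

\section{Formulation of Main Results.}

{\bf 2.1.} We begin with Theorem A. Put
$$
R=\sup\{\operatorname{diam}Y:\ Y\text{ is a connected component of }E'\}\in[0,\infty],
$$
with $R=0$ if $E=\emptyset$. For a regular covering, $R<\infty$ means that the fundamental group of each component of $E$ has finite image in the deck group.

\begin{Th}\label{te1}
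{\rm (a)} Let $R<\infty$. For every $1$-Lipschitz $\phi:N'\to\mathbb R$ there is a function $f$, holomorphic near $\ov{M'}$, such that
$$
|f-\phi|+|df|\le C(1+R)\quad\text{on }\ov{M'} .
$$
The constant $C$ depends only on $M$, $N$ and the metric. No bound smaller than $R/2$ holds for all such $\phi$.

{\rm (b)} Let $R=\infty$. Then there is a $1$-Lipschitz $\phi$ such that $f-\phi$ is unbounded for every $f\in\Ho(M')$.
\end{Th}

A uniformly continuous $\phi$ satisfies $|\phi(x)-\phi(y)|\le1+\lambda d(x,y)$ for some $\lambda$. It therefore differs by at most $1$ from the $\lambda$-Lipschitz function $\inf_y(\phi(y)+\lambda d_y)$. Thus the conclusion of Theorem A holds if and only if $R<\infty$.

\begin{Cor}\label{co1}
Let $0<p<\infty$. If $R<\infty$, then $H^p(M')\cap C(\ov{M'})$ contains a function without zeros in $\ov{M'}$. If the covering is regular and $R=\infty$, every function in $H^p(M')$ has zeros.
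\end{Cor}

\noindent{\bf 2.2.} Next we turn to Problem 3. Let $K\subset N$ be compact and let $D\subset K'$ be an open set with $C^1$ boundary such that
\begin{equation}\label{dom}
\text{no component of }N'\setminus\ov D\text{ has relatively compact image in }N .
\end{equation}
This holds if $bD$ is connected, since then $N'\setminus\ov D$ is connected. It also holds if $D=M'$ and $M$ is strongly pseudoconvex. We do not assume that $D$ is a preimage, or that the geometry of $bD$ is bounded in any sense.

\begin{Th}\label{te2}
Let $n\ge2$, let $D$ be as above and let $f\in C(bD)$ be a $CR$-function.

{\rm (a)} There is a unique $\hat f\in\Ho(D\setminus E')\cap C(\ov D\setminus E')$ equal to $f$ on $bD\setminus E'$.

{\rm (b)} There is $\lambda_0=\lambda_0(N)>0$, with $\lambda_0=\infty$ if $N$ is Stein, for which the following holds. Suppose that $r(bD)$ misses a neighbourhood of $E$. Let $1\le p\le\infty$, and let $\phi:N'\to\mathbb R$ be $\lambda$-Lipschitz with $\lambda<\lambda_0$. If $fe^\phi\in L^p(bD)$, then $\hat f$ extends to a function in $\Ho(D)\cap C(\ov D)$, and
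\begin{equation}\label{est}
\|\hat fe^\phi\|_{L^p(D)}\le C\|fe^\phi\|_{L^p(bD)},\qquad C=C(N,K,p,\lambda).
\end{equation}
\end{Th}

For $D=M'$, $p=2$ and $\phi=0$ this answers Problem 3 affirmatively. For Stein $N$, part (a) removes the growth and Lipschitz conditions from the extension theorems of [Br1] and [Br2], and part (b) shows that the problem at the end of [Br2] needs no further assumptions. The next result answers the question following [Br1, Corollary 2.9].

\begin{Cor}\label{co2}
Let $N$ be Stein and $n\ge2$. Let $U\subset N$ be a domain and $L\subset U$ a compact set with $U\setminus L$ connected. Then every holomorphic function on $(U\setminus L)'$ extends holomorphically to $U'$.
\end{Cor}

\begin{Ex}\label{ex}
{\rm For non-Stein $N$ some restriction on $\lambda$ is needed. Let $Y$ be a compact hyperbolic Riemann surface, and let $M$ and $N$ be the disc bundles of radii $1$ and $2$ in $TY$. They are strongly pseudoconvex, and $E$ is the zero section. For the universal covering,
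$$
M'=\{(z,w)\in\Co^2:\ 2|w|<1-|z|^2\}.
$$
The $CR$-function $1/w$ on $bM'$ is $O(e^{cd_o})$ for some $c$, and its extension has a pole along $E'$. By Theorem \ref{te2}(b), on the other hand, all $CR$-functions that are $O(e^{\lambda d_o})$ with $\lambda<\lambda_0$ extend to $M'$.}
\end{Ex}

\noindent{\bf 2.3.} The answer to Problem 2 is negative, whatever the infinite deck group.

\begin{Th}\label{te3}
In each of the following cases, every $f\in H^p(M')\cap C(\ov{M'})$, $0<p<\infty$, vanishes at some point of $bM'$.

{\rm (a)} $M$ is a certain strongly pseudoconvex surface whose fundamental group is free of prescribed rank $m\ge1$, and $M'$ is an arbitrary connected covering with infinitely many sheets.

{\rm (b)} $M$ is the disc bundle of Example \ref{ex}, where $Y$ admits no nonconstant holomorphic map to an elliptic curve, and $M'$ is an infinite cyclic covering. Here $M'$ is a Stein manifold.
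\end{Th}

Every finitely generated infinite group occurs as a deck group in (a). The assumption on $Y$ in (b) holds when its Jacobian is simple, hence for very general $Y$.

\medskip
\noindent{\bf 2.4.} Problem 1 has a positive answer, with no assumption on the covering or on $E$.

\begin{Th}\label{te4}
For every $a>0$ there are functions $f_1,\dots,f_{2n+1}$, holomorphic near $\ov{M'}$ and bounded by $e^{-ad_o}$ on $\ov{M'}$, that separate the points of $\ov{M'}\setminus E'$. They can be chosen so that $(f_1,\dots,f_{2n})$ is an immersion on $\ov{M'}\setminus E'$ and, if $bM$ is of class $C^1$, is injective on $bM'$.
\end{Th}

For large $a$ these functions belong to $H^2(M')$, by (\ref{vol}) below. The set $E'$ has to be excluded, since $H^2$ functions are locally constant on it.

\begin{Rem}
{\rm We do not know whether the number $2n$ can be lowered for $n\ge2$. Nor do we know whether the assumption on $r(bD)$ in Theorem \ref{te2}(b) can be dropped. That assumption holds automatically in the Stein case and in Problem 3.}
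\end{Rem}

\section{Preliminary Results.}

{\bf 3.1.} Let $\gamma$ be the fundamental form of the metric, $dV$ its volume form and $\operatorname{Ric}$ its Chern--Ricci form. We use the following known facts.

\medskip
(A) (Col\c toiu--Mihalache [CM].) There is a plurisubharmonic exhaustion $\varphi:N\to[-\infty,\infty)$ with $E=\{\varphi=-\infty\}$, smooth outside $E$, such that on each relatively compact set $i\partial\db\varphi\ge c\gamma$ for some $c>0$. By Skoda's integrability theorem [S], $e^{-2\epsilon\varphi}$ is integrable near $E$ for some $\epsilon>0$. We normalize $\varphi$ so that $\ov M\subset\Omega:=\{\varphi<0\}$, and write $\varphi$ also for $\varphi\circ r$.

(B) (Demailly [D, Th\'eor\`eme 4.1], applied to the anticanonical bundle.) Let an open set $X\subset N'$ admit a complete K\"ahler metric. Let $\Phi\in C^\infty(X)$ satisfy $i\partial\db\Phi+\operatorname{Ric}\ge\kappa\gamma$ with $\kappa>0$. If $v$ is a $\db$-closed $(0,1)$-form in $L^2(X,e^{-\Phi})$, then the minimal solution of $\db u=v$ exists and satisfies
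$$
\int_X|u|^2e^{-\Phi}dV\le\kappa^{-1}\int_X|v|^2e^{-\Phi}dV .
$$

(C) (Andreotti--Grauert [AG, Th\'eor\`eme 10].) If $n\ge2$, each $x\in N\setminus E$ has arbitrarily small neighbourhoods $V$ such that all holomorphic functions on $V\cap\{\varphi>\varphi(x)\}$ extend holomorphically to $V$.

(D) If $n\ge2$ and $W$ is a neighbourhood of $E$, then a plurisubharmonic function on $W\setminus E$ is bounded above near $E$. Indeed, the Remmert reduction contracts $E$ to finitely many points of a normal space. On a normal space plurisubharmonic functions extend across analytic sets of codimension at least two [GR].

(E) (The jump theorem; see [HL, Section 5], [K, Chapters 1, 2].) Let $D$ have $C^1$ boundary and characteristic function $\chi_D$. A function $f\in C(bD)$ is $CR$ exactly when the current $f\,\db\chi_D$ is $\db$-closed. If $\db u=f\,\db\chi_D$ near a point of $bD$ and $u=0$ outside $\ov D$, then near this point $u|_D$ extends continuously to $bD$ with boundary values $f$.

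\medskip
\noindent{\bf 3.2.} Since $\ov N$ is compact, balls in its universal covering have at most exponential volume growth (cf.\ [Br1, Lemma 4.1]). Hence there are $a_0$ and $C$, independent of the covering, with
\begin{equation}\label{vol}
\int_{\Omega'}e^{-a_0d_x}dV\le C\qquad(x\in N').
\end{equation}

Lipschitz functions can be smoothed uniformly. Take a finite partition of unity near $\ov\Omega$ subordinate to coordinate balls. Lift it to functions $\theta_\alpha$, one on each sheet, and choose a point $y_\alpha$ in each sheet. If $\phi$ is $\lambda$-Lipschitz, then $\tilde\phi=\sum\phi(y_\alpha)\theta_\alpha$ satisfies on $\ov{\Omega'}$
\begin{equation}\label{smooth}
|\tilde\phi-\phi|\le C_0\lambda,\qquad|d\tilde\phi|\le C_0\lambda,\qquad i\partial\db\tilde\phi\ge-C_0\lambda\gamma ,
\end{equation}
with $C_0$ independent of the covering. To see this at a point $x$, write $\tilde\phi-\phi(x)=\sum(\phi(y_\alpha)-\phi(x))\theta_\alpha$. If $\phi$ is bounded, or has bounded support, then the same is true of $\tilde\phi$.

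By the mean value inequality, a function $f\in H^p(M')$, $p<\infty$, tends to zero at infinity on $L'$ for each compact $L\subset M$. So $|f|$ attains its maximum on each component of $E'$, and the maximum principle gives:
\begin{equation}\label{const}
\text{$f$ is constant on each component of $E'$, and zero on the noncompact ones.}
\end{equation}

\noindent{\bf 3.3.} Let $S\subset\Omega\setminus E$ be a finite set, possibly empty, and put $Z=E\cup S$. Let $\varphi_S$ be obtained from $\varphi$ by adding, for each $s\in S$, a term $\delta\chi_s\log|z-s|$. Here $z$ is a local coordinate, $\chi_s$ is a cut-off function with small support that equals $1$ near $s$, and $\delta>0$ is small. Then $\varphi_S<0$ and $i\partial\db\varphi_S\ge c\gamma$ on $\Omega\setminus Z$.

The next lemma uses a twisting argument of Berndtsson--Charpentier [BC] and Delin [De]. Working with a complete K\"ahler metric off $E'$ is an idea used in [Br3], [Br4].

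\begin{Lm}\label{L2}
Given $a>0$, there are $A_0$ and $C$, independent of the covering, with the following property. Let $A\ge A_0$. Let $g$ be smooth near $\ov{\Omega'}$, with bounded support and with $\db g=0$ near $Z'$. Then there is $f\in\Ho(\Omega')$ such that, for all $a$-Lipschitz functions $w$,
\begin{equation}\label{agmon}
\int_{\Omega'}|g-f|^2e^{w-A\varphi_S}dV\le C\int_{\Omega'}|\db g|^2e^{w-A\varphi_S}dV .
\end{equation}
\end{Lm}
{\bf Proof.} The form $-i\partial\db\log(-\varphi_S)$ is K\"ahler on $\Omega\setminus Z$. It is complete, because the proper function $\log(-\varphi_S)$ has bounded gradient with respect to it. So (B) applies to $X=(\Omega\setminus Z)'$. Put $b=C_0a$ and choose $A_0$ with
$$
A_0\,i\partial\db\varphi_S+\operatorname{Ric}\ge(b+4b^2)\gamma .
$$
Let $u$ be the minimal solution of $\db u=\db g$ in $L^2(X,e^{-A\varphi_S})$. The function $f=g-u$ is holomorphic on $X$ and locally square integrable on $\Omega'$. Hence it extends holomorphically to $\Omega'$.

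Suppose first that $w$ is smooth and bounded, with $|\db w|\le b$ and $i\partial\db w\ge-b\gamma$. Then $ue^w$ is orthogonal to the holomorphic functions in $L^2(X,e^{-A\varphi_S-w})$. So it is the minimal solution of its own $\db$-equation in that space. Writing $d\mu=e^{w-A\varphi_S}dV$, we get from (B)
$$
\int|u|^2d\mu\le\frac1{4b^2}\int|\db g+u\,\db w|^2d\mu\le\frac1{2b^2}\int|\db g|^2d\mu+\frac12\int|u|^2d\mu .
$$
All the integrals are finite, so (\ref{agmon}) holds with $C=b^{-2}$. By (\ref{smooth}), it holds with $C=e^{2b}b^{-2}$ for every bounded $a$-Lipschitz $w$. The general case follows by truncating $w$ and applying Fatou's lemma. $\Box$

\medskip
\noindent{\bf 3.4.} The estimate (\ref{est}) rests on an isoperimetric inequality. For simply connected domains it is Carleman's inequality [C], which has a better constant. We need a constant that does not depend on the connectivity.

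\begin{Prop}\label{iso}
Let $G\subset\Co$ be a bounded open set with piecewise smooth boundary, let $f$ be holomorphic near $\ov G$, and let $p>1$. Then
$$
\int_G|f|^{2p}\,dx\,dy\le\frac1{2\pi\min(1,p-1)}\Big(\int_{bG}|f|^p\,ds\Big)^2 .
$$
\end{Prop}
{\bf Proof.} Discard the components on which $f\equiv0$, delete small neighbourhoods of the remaining zeros, and round the corners. We may then assume that $bG$ is smooth and that $f$ has no zeros on $\ov G$. The metric $|f|^p|d\zeta|$ is flat, since local primitives of $f^p$ are isometries into $\Co$. Let $\operatorname{ar}$ and $\operatorname{per}$ denote area and perimeter in this metric.

Fix $\kappa>\operatorname{per}(G)/\operatorname{ar}(G)$. By compactness, some $V$ minimizes $\operatorname{per}(V)-\kappa\operatorname{ar}(V)$ among the subsets of $G$ of finite perimeter. The minimum is negative, so $\operatorname{ar}(V)>0$ and
\begin{equation}\label{per}
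\operatorname{per}(V)\le\kappa\operatorname{ar}(G).
\end{equation}

We check that $V$ is regular. Extend the unit normal of $bG$ to a smooth field of length at most $1$. For sets $V_1$ in a small neighbourhood of $\ov G$, the divergence theorem on $V_1\setminus G$ gives
$$
\operatorname{per}(V_1\cap G)\le\operatorname{per}(V_1)+\Lambda\operatorname{ar}(V_1\setminus G)
$$
with a constant $\Lambda$. Comparing $V$ with $V_1\cap G$ we obtain
$$
\operatorname{per}(V)\le\operatorname{per}(V_1)+(\Lambda+\kappa)\operatorname{ar}(V\triangle V_1).
$$
A planar set with this property is, up to a null set, an open set with $C^1$ boundary [M, Theorems 21.8 and 28.1]. The same inequality bounds the distributional curvature of $bV$. So $bV$ consists of finitely many disjoint Jordan curves of class $C^{1,1}$.

Inward variations of $V$ stay in $G$. Hence the geodesic curvature $k$ of $bV$, taken positive where $V$ is convex, satisfies $k\le\kappa$ almost everywhere. By (\ref{per}), each boundary curve has total curvature at most $\kappa^2\operatorname{ar}(G)$.

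Now take a component of $V$, with outer curve $\Gamma_0$ and inner curves $\Gamma_1,\dots,\Gamma_l$, oriented as its boundary. Let $w_j\in\mathbb Z$ be the winding number of $f$ along $\Gamma_j$. The total curvature of $\Gamma_j$ is the increment of $\arg(f^pd\zeta)$. It equals $2\pi(1+pw_0)$ for $j=0$, and $2\pi(-1+pw_j)$ for $j\ge1$. By the argument principle $\sum w_j=0$. So either $w_0\ge0$, or $w_j\ge1$ for some $j\ge1$. In both cases
$$
2\pi\min(1,p-1)\le\kappa^2\operatorname{ar}(G).
$$
It remains to let $\kappa$ decrease to $\operatorname{per}(G)/\operatorname{ar}(G)$. $\Box$

\medskip
Write $\Delta_s=\{z_1\in\Co:|z_1|<s\}$, and let $B\subset\Co^{n-1}$ be a ball.

\begin{Lm}\label{slice}
Let $D$ be an open set with $C^1$ boundary in a neighbourhood of $P=\ov{\Delta_2\times B}$. Let $F\in\Ho(D)\cap C(\ov D)$, extended by zero outside $\ov D$. For $1\le p\le\infty$,
$$
\|F\|_{L^p(\Delta_1\times B)}\le C_p\big(\|F\|_{L^p((\Delta_2\setminus\Delta_1)\times B)}+\|F\|_{L^p(bD\cap P)}\big),
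$$
where $C_p$ depends only on $p$.
\end{Lm}
{\bf Proof.} For $p=\infty$ apply the maximum principle on the slices. Let $p<\infty$. If $G\subset\Delta_2$ and $f$ are as in Proposition \ref{iso}, then
\begin{equation}\label{lin}
\int_G|f|^p\,dx\,dy\le C_p\int_{bG}|f|^p\,ds .
\end{equation}
For $p>1$ this follows from that proposition and the Cauchy--Schwarz inequality. For $p=1$ it follows by integrating the Cauchy formula.

Near $P$, approximate a $C^1$ defining function of $D$ in the $C^1$ norm by larger smooth functions. The surface measures converge weakly, so we may assume that $bD$ is smooth and that $F|_D$ is holomorphic near $\ov D$. By Sard's theorem, for almost all $z'\in B$ and $s\in(1,2)$ the set $G=\{z_1\in\Delta_s:(z_1,z')\in D\}$ has piecewise smooth boundary. Apply (\ref{lin}) to these sets and integrate in $s$ and $z'$. The projection to $B$ is $1$-Lipschitz, so by the coarea formula the contribution of $bD$ is at most $C_p\int_{bD\cap P}|F|^p$. $\Box$

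\section{Proofs of Theorem \ref{te1} and Corollary \ref{co1}.}

{\bf Proof of Theorem \ref{te1}.} (a) Cover $E$ by finitely many open sets, each lying in a coordinate ball and having connected intersection with $E$. A Lebesgue number of this cover gives $\delta>0$, independent of the covering, such that distinct components of $E'$ are at distance at least $3\delta$. Fix a smooth function $\theta:N\to[0,1]$ that equals $1$ near $E$ and is supported in the $\delta$-neighbourhood of $E$. Fix also an open set $M_1$ with $M\subset\subset M_1\subset\subset\Omega$.

Suppose first that $\phi$ has bounded support. For each component $Y$ of $E'$ let $c_Y$ be the value of $\phi$ at some point of $Y$. Put
$$
g=(1-\theta\circ r)\,\tilde\phi+(\theta\circ r)\,c_Y
$$
in the $\delta$-neighbourhood of $Y$, and $g=\tilde\phi$ outside these neighbourhoods. Then $g$ is smooth and has bounded support. It is locally constant over a fixed neighbourhood of $E$. By (\ref{smooth}),
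$$
|g-\phi|+|dg|\le C(1+R)\quad\text{on }\Omega' .
$$
Apply Lemma \ref{L2} with $S=\emptyset$, $a=a_0$ and $A=A_0$. The function $e^{-A\varphi}$ is at least $1$ on $\Omega'$, and it is bounded by a fixed constant where $\db g\ne0$. Taking $w=-a_0d_x$ and using (\ref{vol}), we find
$$
\int_{\Omega'}|g-f|^2e^{-a_0d_x}dV\le C(1+R)^2\qquad\text{for all }x .
$$
So for $x\in M_1'$ the holomorphic function $f-\phi(x)$ has $L^2$ norm at most $C(1+R)$ on a coordinate ball of fixed size about $x$. The Cauchy estimates give $|f-\phi|+|df|\le C(1+R)$ on $M_1'$.

For general $\phi$, put $\tau_k=\max(k-d_o,0)$ and $\phi_k=\max(-\tau_k,\min(\phi,\tau_k))$. These functions are $1$-Lipschitz and have bounded support. On any bounded set they equal $\phi$ for large $k$. By Montel's theorem a subsequence of the corresponding functions $f_k$ converges on $M_1'$ to the required $f$.

For the lower bound, let $x,y$ lie in one component of $E'$. This component is compact, so $f(x)=f(y)$ for all $f\in\Ho(M')$. Thus $\sup|f-d_x|\ge d(x,y)/2$.

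(b) Suppose that some component $Y$ of $E'$ is noncompact, and take $\phi=d_o$. If $f-\phi$ were bounded, then $e^{-f}$ would tend to zero at infinity on $Y$. By the maximum principle it would vanish on $Y$, which is impossible.

Suppose now that all components are compact. A bounded set meets only finitely many of them. So we can choose components $Y_k$ and points $x_k,y_k\in Y_k$ with $d(x_k,y_k)\ge k$ and $d(Y_k,Y_j)\ge k$ for $j<k$. Let $\phi$ be the distance to the set $\{x_1,x_2,\dots\}$. Then $\phi(x_k)=0$ and $\phi(y_k)\ge k$, whereas $f(x_k)=f(y_k)$ for every $f\in\Ho(M')$. $\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{co1}.} If $R<\infty$, let $f$ be given by Theorem \ref{te1} for $\phi=d_o$. As in [Br1], take $e^{-a_0f/p}$; it lies in $H^p(M')$ by (\ref{vol}). For a regular covering the components of $E'$ fall into finitely many orbits. So if $R=\infty$, one of them is noncompact, and (\ref{const}) applies. $\Box$

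\section{Proofs of Theorem \ref{te2} and Corollary \ref{co2}.}

We follow the classical scheme of solving $\db$ with control of the support, as in [HL], [Br2], [Br4]. The solution is constructed by the bumping method of [AG]. Each step takes place on all sheets at once, and no estimates are required.

\begin{Prop}\label{supp}
Let $n\ge2$ and let $\eta$ be a $\db$-closed $(0,1)$-current on $N'$ with $r(\operatorname{supp}\eta)\subset\subset N$. Then $\db u=\eta$ has a distribution solution on $N'\setminus E'$ that vanishes outside the preimage of a compact subset of $N$.
\end{Prop}
{\bf Proof.} Put $N_t=\{\varphi>t\}\subset N$ and choose $t_0$ with $\eta=0$ on $N_{t_0}'$. Call $t\le t_0$ {\em good} if the equation has a solution on $N_t'$ that vanishes on $N_{t_0}'$. The number $t_0$ is good.

Since $\varphi$ has no local maxima, no component of $N_t$ is relatively compact in $N$. So every component of $N_t'$ meets $N_{t_0}'$, and the solution for a good $t$ is unique. In particular, a decreasing limit of good numbers is good. It remains to show that if $t$ is good, with solution $u$, then so is some smaller number.

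For each point $x$ of the compact set $\{\varphi=t\}$ choose $V_x$ as in (C), inside a coordinate ball. On each sheet over this ball solve $\db v=\eta$. The function $u-v$ is holomorphic on the part of the sheet over $V_x\cap N_t$, so it extends to the part over $V_x$. Adding $v$ back, we obtain a solution $u_x$ on $V_x'$ that equals $u$ on $(V_x\cap N_t)'$.

Choose $\delta_x>0$ with $B(x,3\delta_x)\subset V_x$, and let $B_x$ be the metric ball $B(x,\delta_x)$. If $B_x$ meets $B_y$ and $\delta_y\le\delta_x$, then $B_y\subset V_x$. The difference $u_x-u_y$ is holomorphic on $B_y'$. It vanishes over the nonempty open set $B_y\cap N_t$, and hence on every component of $B_y'$. Thus $u$ and the $u_x$ define one solution over $N_t\cup\bigcup_xB_x$. This open set contains $N_{t-\epsilon}$ for some $\epsilon>0$. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{te2}.} (a) Apply Proposition \ref{supp} to $\eta=f\,\db\chi_D$. The solution $u$ is holomorphic outside $bD\cup E'$. Removing $E'$ does not disconnect a connected open set. So by (\ref{dom}) and the identity theorem, $u=0$ outside $\ov D\cup E'$. By (E), the restriction $\hat f$ of $u$ to $D\setminus E'$ has the required properties.

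The difference of two such functions, extended by zero, is continuous on $N'\setminus E'$ and holomorphic outside its zero set. By Rad\'o's theorem it is holomorphic. It vanishes outside $K'$, and therefore everywhere.

(b) Fix $N,K,p,\lambda$. By {\em data} we mean a covering together with $D$, $f$, $\phi$ as in (b), normalized by $\|fe^\phi\|_{L^p(bD)}\le1$. Let $F$ be $\hat f$ extended by zero. Call $x\in N$ {\em controlled} if it has a neighbourhood $V$ such that $\|Fe^\phi\|_{L^p(V')}$ is bounded by one constant for all data. The controlled points form an open set containing $N\setminus K$. It suffices to prove that all points are controlled. We use the following observation.

\medskip
$(*)$ {\em Let $z$ be coordinates centred at $x$ and defined near $\ov\Delta_2\times\{0\}$. Suppose that the points $(z_1,0)$ with $1\le|z_1|\le2$ are controlled. Suppose also that, over a fixed neighbourhood of this disc, $\hat f$ is holomorphic in $D$ and continuous on $\ov D$ for all data. Then $x$ is controlled.}

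\medskip
Indeed, if $B$ is a small ball about $0$, then the closure of $(\Delta_2\setminus\Delta_1)\times B$ is a compact set of controlled points. On each sheet over $\Delta_2\times B$ the oscillation of $\phi$ is at most $C\lambda$. Apply Lemma \ref{slice} on each sheet and sum the $p$-th powers, or take the supremum if $p=\infty$. This proves $(*)$.

\medskip
{\em Step 1. All points of $N\setminus E$ are controlled.} Otherwise $\varphi$ attains its maximum over the compact set of uncontrolled points at some $x\notin E$. In coordinates centred at $x$,
$$
\varphi(z)=\varphi(x)+\operatorname{Re}Q(z)+\mathcal L(z)+o(|z|^2),
$$
where $Q$ is a holomorphic polynomial of degree at most $2$ with $Q(0)=0$, and $\mathcal L$ is positive definite. The set $\{Q=0\}$ contains a smooth complex curve through $0$. This is clear if $dQ(0)\ne0$. Otherwise $Q$ is a quadratic form in at least two variables, and it vanishes on a line. On a small disc in this curve, $\varphi>\varphi(x)$ except at the centre. So all points of the punctured disc are controlled, and $(*)$ gives a contradiction. If $N$ is Stein, the proof is complete.

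\medskip
{\em Step 2. $F$ extends holomorphically across $E'$.} By (A) and (\ref{smooth}) there is $A>0$, independent of the data and of $\lambda$, such that $\tilde\phi+\lambda A\varphi$ is plurisubharmonic on $\Omega'$. Put $\lambda_0=\epsilon/A$, with $\epsilon$ from (A). Since $M$ plays no role here, $\lambda_0$ can be chosen to depend only on $N$.

Let $W\subset\Omega$ be a neighbourhood of $E$ disjoint from $r(bD)$. Then $F$ is holomorphic on $(W\setminus E)'$, and
$$
h=|F|\,e^{\tilde\phi+\lambda A\varphi}
$$
is plurisubharmonic there. By Step 1 and the mean value inequality, the function $x\mapsto\sup_{y\in r^{-1}(x)}h(y)$ is locally bounded on $W\setminus E$. Its upper regularization is therefore plurisubharmonic, and by (D) it is bounded near $E$. Consequently $|F|e^{\tilde\phi}\le Ce^{-\epsilon\varphi}$ over a neighbourhood of $E$. So $F$ is locally square integrable near $E'$, and it extends holomorphically.

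\medskip
{\em Step 3.} We now know that $\hat f\in\Ho(D)\cap C(\ov D)$. Each $x\in E$ is the centre of a small disc that meets $E$ only at $x$. By Step 1 and $(*)$, the point $x$ is controlled. Covering $K$ by finitely many of the neighbourhoods $V$ gives (\ref{est}). $\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{co2}.} Let $f\in\Ho((U\setminus L)')$, and take $\chi\in C_0^\infty(U)$ equal to $1$ near $L$. The function $g=(1-\chi\circ r)f$ extends smoothly to $U'$, and $\eta=\db g$ extends by zero to $N'$. Let $u$ be given by Proposition \ref{supp}. Then $g-u\in\Ho(U')$.

Let $V$ be a component of $N\setminus\operatorname{supp}\chi$ that is not relatively compact in $N$. By the identity theorem $u=0$ on $V'$. The boundary of $V$ in $N$ is nonempty and lies in $U$, so $V\cap U$ is a nonempty open subset of $U\setminus L$. Over it $g-u=f$. Every component of $(U\setminus L)'$ meets $(V\cap U)'$, so $g-u$ extends $f$. $\Box$

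\section{Proof of Theorem \ref{te3}.}

Suppose that $f\in H^p(M')\cap C(\ov{M'})$ has no zeros on $bM'$. Then $1/f$ is a continuous $CR$-function on $bM'$. Let $g$ be its extension given by Theorem \ref{te2}(a). By uniqueness $fg=1$ on $M'\setminus E'$. Hence
\begin{equation}\label{zeros}
\{f=0\}\subset E' .
\end{equation}
We show that this is impossible in both cases.

\medskip
(a) Let $P$ be a polynomial of degree $m+1$ with simple roots. In $\mathbb P^1\times\mathbb P^1$ consider the smooth rational curves $\{y=0\}$ and $\{y=P(x)^2\}$. They meet at $m+1$ points, each with multiplicity $2$. Their self-intersection numbers are $0$ and $4m+4$. Blow up $2m+3$ points of the first curve and $6m+7$ points of the second, away from their intersection. The strict transforms $C_1,C_2$ satisfy
$$
C_1^2=C_2^2=-(2m+3),\qquad C_1\cdot C_2=2m+2 .
$$
The intersection matrix is negative definite. By Grauert's criterion [G], the curve $E=C_1\cup C_2$ contracts to a normal point. Embed a neighbourhood of this point in some $\Co^k$, and let $M\subset\subset N$ be the preimages of two small balls centred at it. They are strongly pseudoconvex, and the inclusions $E\subset M\subset N$ are homotopy equivalences. Since $E$ consists of two spheres glued at $m+1$ points, $\pi_1(M)$ is free of rank $m$.

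For a connected infinite covering, $E'$ is connected and noncompact. By (\ref{const}) and (\ref{zeros}),
$$
\operatorname{div}f=\sum_Sa_SS,\qquad a_S\in\{1,2,\dots\},
$$
where $S$ runs over the irreducible components of $E'$. The curves $C_j$ are simply connected, so each $S$ projects isomorphically onto one of them, and $S^2=-(2m+3)$. It meets the other components at $m+1$ points, each with multiplicity $2$. Let $S_0,\dots,S_m$ be the other components through these points, listed with repetitions. A principal divisor has degree zero on the compact curve $S$. Therefore
$$
(2m+3)\,a_S=2\,(a_{S_0}+\dots+a_{S_m}).
$$
Choose $S$ for which the exponent of $2$ in $a_S$ is least. The right side is then divisible by a higher power of $2$ than the left side, a contradiction.

\medskip
(b) Here $M'$ is the unit disc bundle in $TY'$, where $Y'\to Y$ is an infinite cyclic covering. Let $T$ generate its deck group. Since $Y'$ is an open Riemann surface, $TY'\cong Y'\times\Co$ is Stein. So is $M'$, being a sublevel set of a plurisubharmonic function.

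Expand $f$ along the fibres as $f=\sum_{j\ge k}s_j$, where $s_j$ is a holomorphic $j$-differential on $Y'$ and $s:=s_k\not\equiv0$. By (\ref{zeros}), the divisor of $f$ is $kE'$, so $s$ has no zeros. The function $f$ tends to zero at infinity on the disc bundle of radius $1/2$. By the Cauchy estimates the hyperbolic norm $|s|$ tends to zero at infinity. Thus $u=-\log|s|$ tends to $+\infty$ at infinity, and $\Delta u=k$ for the hyperbolic Laplacian.

Let $x:Y'\to\mathbb R$ be a harmonic function with $x\circ T=x+1$, obtained by integrating a harmonic form on $Y$. It is proper. Choose $c\ge0$ so that $k-2c|dx|^2$ has mean zero on $Y$, and solve $\Delta b=k-2c|dx|^2$ on $Y$. Then
$$
h=u-cx^2-b
$$
is harmonic on $Y'$. We claim that $h$ is an affine function of $x$.

Affine functions of $x$ are harmonic, so by the minimum principle $t\mapsto\min_{\{x=t\}}h$ is concave. It is therefore bounded above by an affine function, and $\min_{\{x=t\}}u\le C(1+t^2)$. Since $u$ is bounded below and $\Delta u$ is constant, Harnack's inequality on the slabs $\{j\le x\le j+1\}$ gives $u=O(1+x^2)$. So $h$ and $dh$ have polynomial growth.

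Subtract a multiple of $x$ from $h$, so that the result $h_0$ has zero flux through the level curves of $x$. Put $I(j)=\int_{|x|\le j}|dh_0|^2$. Let $\chi$ be the piecewise linear function of $x$ that equals $1$ for $|x|\le j$ and $0$ for $|x|\ge j+1$. Then
$$
I(j)\le\int\chi|dh_0|^2=-\int h_0\langle d\chi,dh_0\rangle .
$$
Because the flux vanishes, we may subtract any constant from $h_0$ on each of the two slabs that carry $d\chi$. Apply the Poincar\'e inequality on translates of a fixed connected neighbourhood of a slab. It gives constants $C$ and $l$ such that, for all integers $j>l$,
$$
I(j-l)\le I(j)\le C\big(I(j+l)-I(j-l)\big).
$$
So $I$ either vanishes identically or grows exponentially. The second alternative is excluded, and the claim follows.

We have $u=cx^2+\alpha x+\beta+b$, and $c>0$ because $u\to+\infty$. The holomorphic function $q=T^*s/s$ has no zeros, and
$$
-\log|q|=u\circ T-u=2cx+c+\alpha .
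$$
Hence $(q\circ T)/q$ has constant modulus $e^{-2c}$. It is therefore a constant $\tau$ with $0<|\tau|<1$. Thus $q$ induces a nonconstant holomorphic map from $Y$ to the elliptic curve $\Co^*/\tau^{\mathbb Z}$, contrary to the assumption. $\Box$

\section{Proof of Theorem \ref{te4}.}

Let $\mathcal B$ be the Hilbert space of those $f\in\Ho(\Omega')$ for which $fe^{ad_o}\in L^2(\Omega')$. By the mean value inequality, $|f|\le C\|f\|_{\mathcal B}\,e^{-ad_o}$ on $\ov{M'}$.

We first show that functions in $\mathcal B$ have arbitrary $1$-jets at any two distinct points $x,y\in\Omega'\setminus E'$; for values this is known from [Br3]. Put $S=\{r(x),r(y)\}$. Take a smooth $g$ supported in small neighbourhoods of $x$ and $y$, holomorphic near these points, and with the given jets. Apply Lemma \ref{L2} with $2a$ in place of $a$ and with $w=2ad_o$. Choose $A$ so large that $A\delta\ge2n+2$, where $\delta$ is the constant in the definition of $\varphi_S$. By (\ref{agmon}), the resulting function $f$ lies in $\mathcal B$, and $f-g$ vanishes to second order at $x$ and $y$.

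The rest is a general position argument of Whitney type.

\begin{Lm}\label{gen}
Let $P$ be a second countable $C^1$ manifold of real dimension less than $2m$. Let $\ell_q$, $q\in P$, be nonzero linear functionals on $\mathcal B$ such that $\ell_q(f)$ is continuous in $(q,f)$ and of class $C^1$ in $q$. Then the $F\in\mathcal B^m$ with $\ell_q(F)\ne0$ in $\Co^m$ for all $q\in P$ form a residual set.
\end{Lm}
{\bf Proof.} Cover $P$ by countably many compact sets $Q$, for each of which there is $g\in\mathcal B$ with $\ell_q(g)\ne0$ on a neighbourhood of $Q$. The condition $\ell_q(F)\ne0$ for all $q\in Q$ is open. For a given $F$ and $c\in\Co^m$, it fails for $F-cg$ only if $c=\ell_q(F)/\ell_q(g)$ for some $q\in Q$. These $c$ lie in a $C^1$ image of a manifold of dimension less than $2m$, which has measure zero. So the condition is also dense. $\Box$

\medskip
We apply the lemma to three families of functionals. All of them are nonzero by the interpolation of jets.

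\begin{itemize}
\item[(1)] The functionals $f(x)-f(y)$ for distinct $x,y\in\Omega'\setminus E'$. Here $\dim P=4n$, and we take $m=2n+1$.
\item[(2)] The functionals $df(v)$ for unit tangent vectors $v$ over $\Omega'\setminus E'$. Here $\dim P=4n-1$, and we take $m=2n$.
\item[(3)] If $bM$ is of class $C^1$, the functionals $f(x)-f(y)$ for distinct $x,y\in bM'$. Here $\dim P=4n-2$, and we take $m=2n$.
\end{itemize}
By Baire's theorem there is $F\in\mathcal B^{2n+1}$ that satisfies the conclusion of the lemma for (1), and whose first $2n$ components satisfy it for (2) and (3). A small positive multiple of $F$ has all the required properties. $\Box$

\begin{thebibliography}{GHS}
\bibitem[AG]{AG} A. Andreotti and H. Grauert, Th\'eor\`emes de finitude pour la cohomologie des espaces complexes. Bull. Soc. Math. France 90 (1962), 193--259.
\bibitem[BC]{BC} B. Berndtsson and Ph. Charpentier, A Sobolev mapping property of the Bergman kernel. Math. Z. 235 (2000), 1--10.
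\bibitem[Br1]{Br1} A. Brudnyi, Holomorphic functions of slow growth on coverings of pseudoconvex domains in Stein manifolds. arXiv:math/0503408.
\bibitem[Br2]{Br2} A. Brudnyi, Hartogs type theorems on coverings of Stein manifolds. arXiv:math/0504489.
\bibitem[Br3]{Br3} A. Brudnyi, On holomorphic $L^2$ functions on coverings of strongly pseudoconvex manifolds. Publ. Res. Inst. Math. Sci. 43 (2007), 963--976.
\bibitem[Br4]{Br4} A. Brudnyi, Hartogs type theorems for $CR$ $L^2$ functions on coverings of strongly pseudoconvex manifolds. arXiv:math/0512185.
\bibitem[Br5]{Br5} A. Brudnyi, Holomorphic $L^p$-functions on coverings of strongly pseudoconvex manifolds. arXiv:0712.4302.
\bibitem[BK]{BK} A. Brudnyi and D. Kinzebulatov, Towards Oka--Cartan theory for algebras of holomorphic functions on coverings of Stein manifolds II. arXiv:1207.0221.
\bibitem[C]{C} T. Carleman, Zur Theorie der Minimalfl\"achen. Math. Z. 9 (1921), 154--160.
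\bibitem[CM]{CM} M. Col\c toiu and N. Mihalache, Strongly plurisubharmonic exhaustion functions on 1-convex spaces. Math. Ann. 270 (1985), 63--68.
\bibitem[De]{De} H. Delin, Pointwise estimates for the weighted Bergman projection kernel in $\Co^n$, using a weighted $L^2$ estimate for the $\db$ equation. Ann. Inst. Fourier 48 (1998), 967--997.
\bibitem[D]{D} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete. Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511.
\bibitem[G]{G} H. Grauert, \"Uber Modifikationen und exzeptionelle analytische Mengen. Math. Ann. 146 (1962), 331--368.
\bibitem[GR]{GR} H. Grauert and R. Remmert, Plurisubharmonische Funktionen in komplexen R\"aumen. Math. Z. 65 (1956), 175--194.
\bibitem[GHS]{GHS} M. Gromov, G. Henkin and M. Shubin, Holomorphic $L^2$ functions on coverings of pseudoconvex manifolds. Geom. Funct. Anal. 8 (1998), 552--585.
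\bibitem[HL]{HL} F. R. Harvey and H. B. Lawson, On boundaries of complex analytic varieties, I. Ann. of Math. 102 (1975), 223--290.
\bibitem[K]{K} A. M. Kytmanov, The Bochner--Martinelli Integral and Its Applications. Birkh\"auser, 1995.
\bibitem[M]{M} F. Maggi, Sets of Finite Perimeter and Geometric Variational Problems. Cambridge University Press, 2012.
\bibitem[S]{S} H. Skoda, Sous-ensembles analytiques d'ordre fini ou infini dans $\Co^n$. Bull. Soc. Math. France 100 (1972), 353--408.
\end{thebibliography}
\end{document}
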